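\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\eff}{eff}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\title[Hard Lefschetz classes of dimension two: a short proof]{A short proof of the numerical characterization of hard Lefschetz classes of dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L_1,\dots,L_{n-2}$ be nef classes on a smooth projective variety of dimension $n$, where $L_k$ has numerical dimension at least $k+2$. Hu and Xiao proved that the kernel of their product on the N\'eron--Severi space is spanned by the prime divisors lying in it. We give a short proof which rests on Bertini's theorem, Kodaira's lemma and the Hodge index theorem, and which is valid in every characteristic. The two finiteness theorems behind the original proof are replaced by an orthogonal projection and by one intersection number on the universal hyperplane section.

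As a supplement, we show that over $\CC$ a signature count then gives Hu's extension of the theorem to all supercritical collections of divisor classes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $X$ be a smooth projective variety of dimension $n\geq 2$ over an algebraically closed field, and let $\fL=(L_1,\dots,L_{n-2})$ be a collection of nef classes in the real N\'eron--Severi space $N^1(X)$. Their product, also written $\fL$, maps divisor classes to curve classes. Put
\[
\ker\fL=\ker\big(\fL:N^1(X)\rightarrow N_1(X)\big).
\]
One calls $\fL$ a \emph{hard Lefschetz class} if this kernel vanishes, as it does when the $L_k$ are ample. In general the kernel governs equality in the Khovanskii--Teissier inequality
\[
(\fL\cdot B\cdot C)^2\geq(\fL\cdot B^2)(\fL\cdot C^2)
\]
for nef classes $B,C$. When $\fL\cdot B\cdot C>0$, equality holds exactly when $B-cC\in\ker\fL$ for some $c>0$.

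\subsection{The conjecture and earlier work}
Write $[m]=\{1,\dots,m\}$ and $L_I=\sum_{i\in I}L_i$, and let $\nd$ denote the numerical dimension. The collection $\fL$ is \emph{supercritical} if $\nd(L_I)\geq|I|+2$ for all nonempty $I\subset[n-2]$. We say that a prime divisor $D$ is \emph{$\fL$-null} if $\fL\cdot[D]=0$, and we set
\[
V_{\fL,\eff}=\Span_{\RR}\{[D]: D \text{ is an $\fL$-null prime divisor}\}\subset\ker\fL.
\]

Shenfeld and van Handel determined the equality cases of the Alexandrov--Fenchel inequality for polytopes and asked for an algebraic counterpart \cite[Section 16.2]{SvH23}. Hu and Xiao \cite{HX23} made the question precise.

\begin{conj}\label{conj}
If $\fL$ is supercritical, then $\ker\fL=V_{\fL,\eff}$.
\end{conj}

The main theorem of \cite{HX23} confirms this in characteristic zero when $\nd(L_k)\geq k+2$ for all $k$. The same authors went on to treat free classes \cite{HX25a} and to describe the pseudo-effective classes in the kernel \cite{HX25b}. Recently Hu \cite[Theorem 1.10]{Hu26} proved the conjecture over $\CC$, even on $H^{1,1}(X,\RR)$. His proof uses a decoupling theorem for kernels on Lefschetz modules, which relies on the theory of degenerations of Hodge structures.

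\subsection{The main results}
Our purpose is to give an elementary proof of the main theorem of \cite{HX23}. A \emph{full flag} $\cF$ of $[m]$ is a chain $I_1\subset\dots\subset I_m=[m]$ with $|I_k|=k$. For $m=n-2$ we put $\fL_\cF=(L_{I_1},\dots,L_{I_{n-2}})$.

\begin{thrmx}\label{main}
Let $\fL=(L_1,\dots,L_{n-2})$ be a collection of nef classes on a smooth projective variety $X$ of dimension $n$ over an algebraically closed field of any characteristic.
\begin{enumerate}
\item If $\nd(L_k)\geq k+2$ for all $k\in[n-2]$, then $\ker\fL=V_{\fL,\eff}$.
\item If $\fL$ is supercritical, then $\ker\fL_\cF=V_{\fL_\cF,\eff}$ for every full flag $\cF$ of $[n-2]$, and
\[
\sum_{\cF}\ker\fL_\cF=V_{\fL,\eff}.
\]
\end{enumerate}
\end{thrmx}

On the way we obtain the local Hodge index inequality of \cite{HX23} on projective varieties, without the assumption on numerical dimensions made there. Let $\fL_{\setminus r}$ denote the product of the $L_k$ with $k\neq r$.

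\begin{thrmx}\label{local}
Let $X$ be as above, let $\fL$ be any collection of $n-2$ nef classes, and let $r\in[n-2]$. For each $\alpha\in\ker\fL$ there is $\beta\in\alpha+V_{\fL,\eff}$ such that
\[
\beta^2\cdot\fL_{\setminus r}\cdot[D]\leq0\quad\text{for every prime divisor } D\subset X.
\]
\end{thrmx}

We keep the plan of \cite{HX23}, which goes back to \cite{SvH23}. One corrects a class in the kernel by null divisors, restricts it to a hyperplane section, applies induction, and extends the resulting divisors to $X$. In \cite{HX23} the first and the last of these steps each depend on a finiteness theorem, and this is where the deep results enter. We show that neither finiteness theorem is needed.

\emph{The correction.} Hu and Xiao solve a linear system indexed by the null divisors, after proving that there are finitely many of them \cite[Section 5]{HX23}. That proof involves the movable classes in the kernel, the duality of cones \cite{BDPP13}, the representation of movable curve classes by positive products \cite{LX19}, and restricted volumes \cite{BFJ09}. We observe that the quadratic form in question is semidefinite on the whole of $\ker\fL$. One can therefore project orthogonally to any subspace, however many divisors span it.

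\emph{The extension.} Hu and Xiao prove that the subvarieties of codimension two annihilated by $\fL$ are not Zariski dense \cite[Section 6.2]{HX23}. For this they apply Nakamaye's theorem for real classes \cite{Nak00,ELMNP09} on auxiliary blow-ups. We use the generic hyperplane section instead. A prime divisor on it spreads out to a divisor in a projective bundle over $X$. This divisor is either pulled back from $X$ or dominates $X$, and in the null case one intersection number excludes the second possibility.

Beyond the basic properties of intersection numbers, the proof uses only the three classical theorems stated in Section \ref{sec classical}. We do not discuss the variants for transcendental classes and for fans which are also given in \cite{HX23}.

\subsection*{Organization}
Sections \ref{sec prel} and \ref{sec pos} contain the classical input and a few short consequences of it. Theorem \ref{local} is proved in Section \ref{sec local} and Theorem \ref{main} in Section \ref{sec char}. Section \ref{sec further}, which is not needed for either theorem, derives Hu's result for $N^1(X)$ from Theorem \ref{main}.

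\section{Preliminaries}\label{sec prel}

\subsection{Positivity}
A \emph{variety} is an integral projective scheme over an algebraically closed field. A \emph{class} on a variety $Z$ is an element of the space $N^1(Z)$ of real Cartier divisors modulo numerical equivalence. Pullbacks and restrictions of a class are denoted by the same letter. Enlarging the algebraically closed ground field changes neither $N^1(Z)$, nor the nef cone, nor the intersection numbers.

Let $d=\dim Z$ and let $A$ be ample. Products of nef classes have nonnegative degree on effective cycles \cite{Kle66}, so these degrees do not decrease when a nef class is added to a factor. Moreover, for any class $x$, both $cA+x$ and $cA-x$ are nef for large $c$. Hence a positive product of $d$ nef classes stays positive when a factor is replaced by $A$, and for a product $C$ of $d-1$ nef classes,
\begin{equation}\label{test}
C=0 \text{ in } N_1(Z)\iff C\cdot A=0.
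\end{equation}
In particular, a prime divisor $D\subset X$ is $\fL$-null if and only if $\fL\cdot A\cdot[D]=0$. The numerical dimension of a nef class $P$ is characterized by
\[
\nd(P)\geq j\iff P^j\cdot A^{d-j}>0\qquad(0\leq j\leq d).
\]

\subsection{Three classical theorems}\label{sec classical}
Let $Z$ be a variety of dimension $d$ and let $A$ be very ample. The following results hold in every characteristic.

\begin{itemize}
\item \textbf{Bertini's theorem} \cite[Part I, \S6]{Jou83}. If $d\geq2$, the members of $|A|$ over a dense open set are geometrically integral, and they are smooth if $Z$ is smooth.
\item \textbf{Kodaira's lemma} \cite[Section 2.2]{Laz04}. If $P$ is a nef class with $P^d>0$, then $P=\varepsilon A+[E]$ for some $\varepsilon>0$ and some effective real divisor $E$.
\item \textbf{The Hodge index theorem} \cite[Exp.~XIII, \S7]{SGA6}, \cite[Section 1.6]{Laz04}. If $d\geq 2$ and $M$ is a product of $d-2$ nef classes, then the form $(x,y)\mapsto M\cdot x\cdot y$ on $N^1(Z)$ has at most one positive eigenvalue. If $Z$ is smooth and $M=A^{d-2}$, the form is nondegenerate.
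\end{itemize}

We apply the Hodge index theorem through two standard observations.

\begin{lem}\label{linalg}
Let $q$ be a symmetric bilinear form with at most one positive eigenvalue on a finite-dimensional real vector space. If $q(u,u)>0$ and $q(u,v)=0$, then $q(v,v)\leq0$, with equality only if $q(v,-)=0$.
\end{lem}

\begin{proof}
The space is the orthogonal sum $\RR u\oplus u^\perp$, so $q$ is negative semidefinite on $u^\perp$. If $q(v,v)=0$, the Cauchy--Schwarz inequality shows that $v$ is orthogonal to $u^\perp$ as well as to $u$.
\end{proof}

\begin{cor}\label{sign}
Let $M$ be a product of $d-2$ nef classes on a variety of dimension $d\geq2$. Let $P$ be a nef class such that $M\cdot P\neq0$ or $P$ is ample. Then $M\cdot P\cdot x=0$ implies $M\cdot x^2\leq0$.
\end{cor}

\begin{proof}
Suppose that $M\cdot x^2>0$. As $M\cdot P^2\geq0$, Lemma \ref{linalg} with $u=x$ and $v=P$ gives $M\cdot P=0$. So $P$ is ample, and \eqref{test} gives $M\cdot y=0$ for all nef $y$. The nef classes span, so $M\cdot x=0$, a contradiction.
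\end{proof}

\section{Positivity of intersection numbers}\label{sec pos}

The two lemmas below together amount to the non-vanishing criterion of \cite{HX22}. Only the first is needed for Theorem \ref{main}(1). In both, $Z$ is a variety of dimension $d\geq1$.

\begin{lem}\label{positive}
If $P_1,\dots,P_d$ are nef classes on $Z$ with $\nd(P_j)\geq j$ for all $j$, then $P_1\cdots P_d>0$.
\end{lem}

\begin{proof}
This is clear for $d=1$. For $d\geq2$, let $A$ be very ample and let $H\in|A|$ be integral. Kodaira's lemma gives $P_d=\varepsilon A+[E]$, so
\[
P_1\cdots P_d\geq\varepsilon\,P_1\cdots P_{d-1}\cdot[H].
\]
For $j<d$ we have $P_j^j\cdot A^{d-1-j}\cdot[H]=P_j^j\cdot A^{d-j}>0$. Thus $\nd(P_j)\geq j$ on $H$, and the right-hand side is positive by induction.
\end{proof}

In the next proof the Hodge index theorem is used to exchange one factor for another, as in \cite{HX22}.

\begin{lem}\label{flag}
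Let $P_1,\dots,P_m$ be nef classes on $Z$ and let $M$ be a product of $d-m$ nef classes. If $P_1\cdots P_m\cdot M=0$, then $P_{I_1}\cdots P_{I_m}\cdot M=0$ for some full flag $I_1\subset\dots\subset I_m$ of $[m]$.
\end{lem}

\begin{proof}
We may assume that $m\geq2$. Consider the curve classes $C_i=M\cdot\prod_{l\neq i}P_l$. It suffices to find $i$ with $C_i\cdot P_{[m]}=0$, for then induction on $m$ applies to the classes $(P_l)_{l\neq i}$ and the product $M\cdot P_{[m]}$.

If some $C_i$ is zero, we are done. Otherwise, for $j\neq1$ put $M_j=M\cdot\prod_{l\neq1,j}P_l$. Then $M_j\cdot P_1=C_j\neq0$ and $M_j\cdot P_1\cdot P_j=0$, so Corollary \ref{sign} gives
\[
0\leq C_1\cdot P_j=M_j\cdot P_j^2\leq0.
\]
Since also $C_1\cdot P_1=0$, we can take $i=1$.
\end{proof}

\section{The local Hodge index inequality}\label{sec local}

The normalization \eqref{normalize} and the division into null and non-null divisors come from \cite[Theorem 4.3]{SvH23} and \cite[Section 5.1]{HX23}. In convex geometry, Xiong and Zou \cite{XZ26} obtain a related correction by minimizing a quadratic functional.

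\begin{proof}[Proof of Theorem \ref{local}]
Put $L=L_r$ and $M=\fL_{\setminus r}$, and fix an ample class $A$. If $\fL\cdot A=0$, then every prime divisor is null, so $V_{\fL,\eff}=N^1(X)$ and we take $\beta=0$.

Otherwise, Corollary \ref{sign} applies to the product $M\cdot A$ and the class $P=L$. It shows that the form $M\cdot A\cdot x\cdot y$ is negative semidefinite on $\ker\fL$. The quotient of $\ker\fL$ by the radical of this restricted form is negative definite. Orthogonal projection in the quotient gives $\beta\in\alpha+V_{\fL,\eff}$ with
\begin{equation}\label{normalize}
M\cdot A\cdot\beta\cdot v=0\quad\text{for all } v\in V_{\fL,\eff}.
\end{equation}

Let $D$ be a prime divisor. If $D$ is null, then $M\cdot A\cdot\beta=0$ on $D$ by \eqref{normalize}. If $D$ is not null, then on $D$ we have $M\cdot L\neq0$, and $M\cdot L\cdot\beta=0$ because $\beta\in\ker\fL$. In both cases Corollary \ref{sign}, applied on the variety $D$, gives $M\cdot\beta^2\cdot[D]\leq0$.
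\end{proof}

\section{The numerical characterization}\label{sec char}

\subsection{The generic hyperplane section}\label{sec generic}
Assume that $n\geq3$. Fix a very ample divisor $A$ on $X$ and write $|A|=\PP^s$, so that $s\geq n$. Consider the universal hyperplane section
\[
Y=\{(x,t)\in X\times\PP^s: x\in H_t\},
\]
with its projections $p:Y\rightarrow X$ and $f:Y\rightarrow\PP^s$. The map $p$ is a $\PP^{s-1}$-bundle. Let $h$ be the pullback by $f$ of the hyperplane class. Then $h$ is nef, $h^{s+1}=0$, and $A+h$ is ample.

Let $F$ be the function field of $\PP^s$, let $\Omega$ be an algebraic closure of $F$, and let $H\subset X_\Omega$ be the geometric generic fibre of $f$. The generic point lies in every dense open subset of $\PP^s$. By Bertini's theorem, $H$ is therefore a smooth variety over $\Omega$, and $D_\Omega\cap H$ is integral for \emph{every} prime divisor $D\subset X$.

\begin{prop}\label{lift}
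Assume that $\nd(L_k)\geq k+2$ for all $k\in[n-2]$. Let $W\subset H$ be a prime divisor for which the number $\fL\cdot[W]$ is zero. Then $W=D_\Omega\cap H$ for an $\fL$-null prime divisor $D\subset X$.
\end{prop}

\begin{proof}
Let $Z\subset Y$ be the closure of the image of $W$. It is a prime divisor in $Y$, of dimension $s+n-2$, and $f(Z)=\PP^s$. The components of the geometric generic fibre of $Z\rightarrow\PP^s$ are the conjugates of $W$ over $F$. The $L_k$ are defined over the ground field, so $\fL$ has degree zero on each conjugate. Hence
\begin{equation}\label{zero}
\fL\cdot h^s\cdot[Z]=0.
\end{equation}

Suppose that $p(Z)=X$. A general fibre of $Z\rightarrow X$ is then a hypersurface in $\PP^{s-1}$, of degree $e>0$ say. Keeping one term of the expansion, we get for each $k\in[n-2]$
\begin{align*}
(L_k+h)^{s+k}\cdot(A+h)^{n-2-k}\cdot[Z]
&\geq L_k^{k+2}\cdot A^{n-2-k}\cdot h^{s-2}\cdot[Z]\\
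&=e\,L_k^{k+2}\cdot A^{n-2-k}\cdot[X]>0.
\end{align*}
So on $Z$ we have $\nd(L_k+h)\geq s+k$, and also $\nd(h)=s$. Apply Lemma \ref{positive} to $s$ copies of $h$ followed by $L_1+h,\dots,L_{n-2}+h$. As $h^{s+1}=0$, it gives
\[
0<h^s\cdot(L_1+h)\cdots(L_{n-2}+h)\cdot[Z]=\fL\cdot h^s\cdot[Z],
\]
contradicting \eqref{zero}.

Thus $D=p(Z)$ is a proper subvariety of $X$. Comparing dimensions, we see that $D$ is a prime divisor and $Z=p^{-1}(D)$. So $W$ is contained in the prime divisor $D_\Omega\cap H$, and the two are equal. Finally $\fL\cdot A\cdot[D]=\fL\cdot[W]=0$, so $D$ is null.
\end{proof}

The device of adding a class pulled back from a projective space, in order to raise the numerical dimension, also occurs in an argument of Junyan Cao recorded in \cite[Section 6.2]{HX23}.

\subsection{The induction}

\begin{proof}[Proof of Theorem \ref{main}(1)]
We must show that $\ker\fL\subset V_{\fL,\eff}$. We use induction on $n$, over all algebraically closed fields at once. For $n=2$ the collection is empty, and $\ker\fL=0$ by the definition of numerical equivalence.

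Let $n\geq3$ and $\alpha\in\ker\fL$. Put $L=L_{n-2}$ and $M=L_1\cdots L_{n-3}$, and take $A$ and $H$ as in Section \ref{sec generic}. Choose $\beta\in\alpha+V_{\fL,\eff}$ by Theorem \ref{local} with $r=n-2$. Since $\nd(L)=n$, Kodaira's lemma gives $L=\varepsilon A+[E]$, and
\[
0=M\cdot\beta^2\cdot L=\varepsilon\,M\cdot\beta^2\cdot A+M\cdot\beta^2\cdot[E]\leq\varepsilon\,M\cdot\beta^2\cdot A.
\]
On $H$ we therefore have
\[
M\cdot\beta^2\geq0,\qquad M\cdot L\cdot\beta=0,\qquad M\cdot L^2>0.
\]
The last inequality is Lemma \ref{positive} for the classes $A,L,L_1,\dots,L_{n-2}$ on $X$. By Lemma \ref{linalg}, $M\cdot\beta=0$ in $N_1(H)$.

For $k\leq n-3$ we still have $\nd(L_k)\geq k+2$ on $H$. By induction, $\beta|_H=\sum a_i[W_i]$ for prime divisors $W_i\subset H$ with $M\cdot[W_i]=0$, and hence with $\fL\cdot[W_i]=0$. By Proposition \ref{lift}, $[W_i]=[D_i]|_H$ for $\fL$-null prime divisors $D_i\subset X$.

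The class $\gamma=\beta-\sum a_i[D_i]$ restricts to zero on $H$, so
\[
A^{n-2}\cdot\gamma\cdot x=A^{n-3}\cdot\gamma\cdot x\cdot[H]=0\quad\text{for all } x\in N^1(X).
\]
By the Hodge index theorem, $\gamma=0$. Thus $\beta$, and with it $\alpha$, lies in $V_{\fL,\eff}$.
\end{proof}

\subsection{Collections attached to flags}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $\cF$ be a full flag. Supercriticality gives $\nd(L_{I_k})\geq k+2$, so $\ker\fL_\cF=V_{\fL_\cF,\eff}$ by part (1). It remains to check that a prime divisor $D$ is $\fL$-null if and only if it is $\fL_\cF$-null for some $\cF$.

Write $I_k=\{i_1,\dots,i_k\}$. Each $L_{I_k}-L_{i_k}$ is nef, so for $A$ ample,
\[
0\leq\fL\cdot A\cdot[D]\leq\fL_\cF\cdot A\cdot[D].
\]
This proves the ``if'' part. The ``only if'' part is Lemma \ref{flag} with $Z=D$ and $M=A$.
\end{proof}

\section{Further discussion: arbitrary supercritical collections}\label{sec further}

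In this section the ground field is $\CC$. We show how to pass from Theorem \ref{main} to Conjecture \ref{conj}, that is, to the N\'eron--Severi case of \cite[Theorem 1.10]{Hu26}. This takes one non-elementary input, the descent lemma of Cattani, Kaplan and Schmid. Descent is applied to mixed Lefschetz problems for nef classes in \cite{Hu26} and \cite{LZ26}. Proposition \ref{two} below is a weak form of Hu's decoupling theorem \cite[Theorem 1.9]{Hu26}, and we prove it by counting signs.

\begin{thrm}[Descent lemma]\label{descent}
Let $M\neq0$ be a product of $m$ nef classes on $X$. Let $R$ be the quotient of the graded ring $\bigoplus_jH^{j,j}(X,\RR)$ by the annihilator of $M$, with the degree map $u\mapsto\int_XM\cdot u$ on $R^{n-m}$. Then $R$ satisfies the hard Lefschetz theorem and the Hodge--Riemann relations in dimension $n-m$, with respect to every K\"ahler class.
\end{thrm}

This is \cite[Lemma 1.16]{CKS87}, in the form \cite[Theorem 3.2]{Cat08}, applied once for each factor. Take $m=n-4$, let $A$ be ample, and put $\rho=\dim R^1$. We need three consequences.
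\begin{itemize}
\item[(i)] The form $A^2xy$ on $R^1$ is nondegenerate.
\item[(ii)] The form $uv$ on $R^2$ is nondegenerate and, by the Lefschetz decomposition, has exactly $\rho-1$ negative eigenvalues.
\item[(iii)] For nef classes $c,c'$, the form $cc'xy$ on $R^1$ has at most one positive eigenvalue. (If $Mcc'\neq0$, apply the theorem to $Mcc'$.)
\end{itemize}

\begin{prop}\label{two}
Let $n\geq 4$, let $(a,b,L_3,\dots,L_{n-2})$ be a supercritical collection, and put $M=L_3\cdots L_{n-2}$. Then
\[
\ker(abM)\subset\ker\big(a(a+b)M\big)+\ker\big(b(a+b)M\big).
\]
\end{prop}

\begin{proof}
We have $H^{1,1}(X,\RR)=N^1(X)\oplus T$, where $T$ consists of the classes of degree zero on all curves. The summands are orthogonal for every form defined by a product of $n-2$ divisor classes. It is therefore enough to prove the inclusion for the kernels on $H^{1,1}(X,\RR)$.

By supercriticality, the sum of any $j$ members of $(a,a,b,b,L_3,\dots,L_{n-2})$ has numerical dimension at least $j$. Lemmas \ref{positive} and \ref{flag} give $a^2b^2M>0$. From now on we compute in $R$, where $a^2b^2$, $aAb^2$ and $A^2b^2$ are positive. Define subspaces $K_0\subset K\subset\Pi$ of $R^1$ by
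\[
K_0=\{x:bx=0\},\qquad K=\{x:abx=0\},\qquad\Pi=\{x:ab^2x=0\}.
\]
Here $\Pi$ is a hyperplane, since $a\notin\Pi$.

By (iii) we may use Lemma \ref{linalg}. For the form $b^2xy$ and $u=a$, it gives $(bx)^2\leq0$ on $\Pi$. For the form $A^2xy$ and $u=b$, together with (i), it gives $(Ax)^2<0$ for nonzero $x\in K_0$. The subspaces $b\Pi$ and $AK_0$ of $R^2$ are orthogonal. Hence their sum $U$ is direct and negative semidefinite, and
\[
\dim U=(\rho-1-\dim K_0)+\dim K_0=\rho-1.
\]
By (ii), $U$ is a maximal negative semidefinite subspace. So every vector orthogonal to $U$ has nonnegative square.

Now let $\alpha\in K$. The form $aAxy$ is negative semidefinite on $K$, by Lemma \ref{linalg} with $u=b$. Projecting orthogonally as in Section \ref{sec local}, we write $\alpha=\beta+\gamma$ with $\gamma\in K_0$, $\beta\in K$, and $aA\beta x=0$ for all $x\in K_0$. Then $a\beta$ is orthogonal to $U$, so $a^2\beta^2\geq0$. Lemma \ref{linalg} for the form $a^2xy$ and $u=b$, with Poincar\'e duality, gives $a^2\beta=0$. Thus $a(a+b)\beta=0$ and $b(a+b)\gamma=0$.
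\end{proof}

\begin{cor}[Hu]
Conjecture \ref{conj} holds over $\CC$.
\end{cor}

\begin{proof}
Consider the collections $\mathfrak{P}=(P_1,\dots,P_{n-2})$ of the form $P_i=\sum_{j\in S_i}c_{ij}L_j$, where $i\in S_i\subset[n-2]$ and the $c_{ij}$ are positive integers. One of them is $\fL$. Each $P_i-L_i$ is nef, so $\mathfrak{P}$ is supercritical and $V_{\mathfrak{P},\eff}\subset V_{\fL,\eff}$. We prove $\ker\mathfrak{P}\subset V_{\fL,\eff}$ by descending induction on $\sum_i|S_i|$.

Suppose that there are two sets $S_i,S_j$, neither of which contains the other. Proposition \ref{two} with $a=P_i$ and $b=P_j$ then reduces the claim to two collections for which $\sum_i|S_i|$ is larger. Otherwise we can renumber so that $S_1\subset\dots\subset S_{n-2}$. Then $[k]\subset S_k$, so $\nd(P_k)\geq k+2$ for all $k$, and Theorem \ref{main}(1) applies.
\end{proof}

\end{document}
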